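\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Classification of breathers in the focusing mKdV equation]{\bf Classification of breathers on an elliptic wave \\ in the focusing mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

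\begin{abstract}
A breather on an elliptic wave is a localized disturbance that travels through the wave and recurs periodically in its own frame. Pelinovsky and Weikard constructed two such families for the defocusing modified Korteweg--de Vries equation and left the focusing equation open. Particular focusing families are now known. We determine \emph{all} breathers on every elliptic wave of the focusing equation, stable or unstable, and assume no rate of approach to the wave. They correspond one-to-one to finite Darboux transformations at the zeros of an explicit entire function, subject to a multiplicity rule on the Lax spectrum. The list contains bound states with arbitrarily many constituents. It also contains breathers with nonintegrable $O(1/|x|)$ tails, generated by points inside the spectral bands.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the focusing mKdV (modified Korteweg--de Vries) equation
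\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0,\qquad (x,t)\in\R^2.
\end{equation}
Its traveling waves $u=\phi(x-ct)$ are found from
\begin{equation}\label{ode}
\phi''+2\phi^3-c\phi=b,\qquad (\phi')^2+\phi^4-c\phi^2=2b\phi+d,
\end{equation}
with real constants $b,c,d$. To these constants we attach the polynomial
\[
P(\lambda)=\lambda^6-\frac c2\lambda^4+\frac{c^2+4d}{16}\lambda^2-\frac{b^2}{16}
=(\lambda^2-E_1)(\lambda^2-E_2)(\lambda^2-E_3).
\]
A real solution of (\ref{ode}) is an \emph{elliptic wave} if $E_1,E_2,E_3$ are distinct. This excludes only the constant, solitary, and trigonometric degenerations. Either all $E_j$ are real (dnoidal type) or two are complex conjugate (cnoidal type). We fix $P$, write $\cW$ for the set of all elliptic waves with this polynomial, and identify a profile $\phi$ with the solution $\phi(x-ct)$.

For the defocusing equation, Pelinovsky and Weikard \cite{PW} found the Lax eigenfunctions of the general elliptic wave and used them to build bright and dark breathers. They named a comprehensive study of focusing breathers as an open problem, and pointed to the complex Lax spectrum as the difficulty. We solve this problem for breathers in their sense, that is, with a periodic interaction in space-time. Beyond constructing breathers, we prove that the construction misses none. The definition is therefore made as weak as possible at infinity.

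\begin{definition}\label{def-breather}
Let $T>0$ and $X\in\R$. A \emph{breather with period $(X,T)$} is a smooth real solution of (\ref{mkdv}), with $u,u_x,u_{xx},u_{xxx}$ bounded on $\R^2$, such that
\begin{itemize}
\item[(B1)] $u(x+X,t+T)=u(x,t)$;
\item[(B2)] $u(x+x_\nu,t)\to\phi(x-ct)$ locally uniformly, for some $\phi\in\cW$ and some real sequence $x_\nu$.
\end{itemize}
\end{definition}

Condition (B2) holds if $u$ approaches the wave at just one end of the line, however slowly. The waves themselves count as trivial breathers.

Equation (\ref{mkdv}) is the compatibility condition for the Lax system
\begin{equation}\label{LS}
\partial_x\varphi=U\varphi,\qquad \partial_t\varphi=V\varphi,\qquad \varphi=(p,q)^\top,
\end{equation}
with the spectral parameter $\lambda\in\C$ and
\begin{gather*}
U=\lambda S_3+uJ,\qquad
V=-4\lambda^3S_3-4\lambda^2uJ-2\lambda(u^2S_3+u_xS_1)-(u_{xx}+2u^3)J,\\
S_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
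S_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{gather*}
We denote by $\Phi(x,t,\lambda)$ the fundamental matrix with $\Phi(0,0,\lambda)=I$. It is entire in $\lambda$, with $\det\Phi=1$ and $\Phi(-\lambda)^\top=\Phi(\lambda)^{-1}$. For a traveling wave, the matrix $W=V+cU$ satisfies
\[
W_x=[U,W],\qquad W_t=[V,W],\qquad W^2=16P(\lambda)I.
\]

\subsection{Main results}

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with $e_j=E_j-c/6$, and let $\Lambda$ be their lattice. Let $L$ be the least positive number in $\Lambda$, and put $\eta=\zeta(y+L)-\zeta(y)$. We parameterize $\lambda$ by $\gamma\in\C\setminus\Lambda$ and define two exponents:
\begin{equation}\label{dispersion}
\lambda^2=\wp(\gamma)+\frac c6,\qquad
\kappa(\gamma)=\zeta(\gamma)-\frac{\eta\gamma}{L},\qquad
\mu(\gamma)=2\wp'(\gamma).
\end{equation}
Thus $\mu^2=16P(\lambda)$. By Lemma \ref{lem-eig} below, every $\phi\in\cW$ has the minimal period $L$, and (\ref{LS}) has a solution equal to $e^{\kappa(x-ct)+\mu t}$ times an $L$-periodic function of $x-ct$. The Lax spectrum is
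\[
\sigma_L=\{\lambda\in\C:\ \re\kappa(\gamma)=0\}.
\]
It contains the roots of $P$, which we call \emph{band edges}.

Conditions (B1) and (B2) force $X=cT+mL$ with $m\in\Z$. Given $m$ and $T$, we set
\begin{equation}\label{def-f}
\Theta=mL\kappa+T\mu,\qquad f(\lambda)=\frac{\sinh\Theta}{\mu}.
\end{equation}
The function $f$ is entire (Lemma \ref{lem-f}). Its zeros in $\HH=\{\re\lambda>0\}$ are called \emph{resonances}.

We need Darboux transformations with multiple eigenvalues, and it is convenient to encode them by principal parts. If $h:\HH\to\C^2$ is meromorphic with finitely many poles, let $\pp h$ be the sum of its principal parts. A \emph{dressing space} is a finite-dimensional complex vector space $\cK$ of such sums with $\pp{\lambda\cK}\subset\cK$. It is \emph{real} if it is preserved by $r(\lambda)\mapsto\overline{r(\bar\lambda)}$.

Let $u$ solve (\ref{mkdv}) and let $\cK$ be real, of dimension $n$. A basis of $\cK(x,t)=\pp{\Phi(x,t)\cK}$ can be written as the columns of $Y(\lambda-A)^{-1}$, where $Y$ is $2\times n$ and $A$ is $n\times n$. We define
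\begin{equation}\label{DT}
\cD_\cK u=u+2\,(Y\Gamma^{-1}Y^\top)_{12},\qquad A^\top\Gamma+\Gamma A=Y^\top Y.
\end{equation}
This is a smooth real solution of (\ref{mkdv}) by Lemma \ref{lem-DT}. If all poles are simple, then (\ref{DT}) is the usual $n$-fold formula. In that case $A=\diag(\lambda_j)$, the columns $(p_j,q_j)^\top$ of $Y$ solve (\ref{LS}) at $\lambda_j$, and $\Gamma_{jl}=(p_jp_l+q_jq_l)/(\lambda_j+\lambda_l)$.

\begin{definition}\label{def-adm}
Let $\phi_0\in\cW$ have the matrix $W_0$. A real dressing space is \emph{admissible} for $\phi_0$ if it is spanned by
\[
\pp{(\lambda-\lambda_j)^{-s}v_j(\lambda)},\qquad 1\le s\le k_j,
\]
with finitely many distinct $\lambda_j\in\HH$ and polynomial vectors $v_j$, $v_j(\lambda_j)\neq0$, such that
\begin{itemize}
\item[(A1)] $\lambda_j$ is a zero of $f$ of order at least $k_j$;
\item[(A2)] $v_j(\lambda_j)$ is not an eigenvector of $W_0(0,0,\lambda_j)$;
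\item[(A3)] if $\lambda_j\in\sigma_L$ is not a band edge, then $k_j=2$ and $\kappa'(\gamma_j)\ne0$.
\end{itemize}
Here $\gamma_j$ corresponds to $\lambda_j$ by (\ref{dispersion}). If $\lambda_j\notin\sigma_L$, its sign is fixed by $\re\kappa(\gamma_j)>0$.
\end{definition}

The following theorem is the main result. It is proved by combining Lemmas \ref{lem-G}, \ref{lem-reduction}, and \ref{lem-limit}.

\begin{theorem}\label{th-main}
Let $T>0$, $m\in\Z$, and $X=cT+mL$. A function $u$ is a breather with period $(X,T)$ if and only if $u=\cD_\cK\phi_0$ for some $\phi_0\in\cW$ and some $\cK$ admissible for $\phi_0$. The pair $(\phi_0,\cK)$ is uniquely determined by $u$.
\end{theorem}

The second theorem shows that the weak condition (B2) implies convergence at both ends of the line. It also gives the phase shift and the rate.

\begin{theorem}\label{th-tails}
Let $u=\cD_\cK\phi_0$ be as in Theorem \ref{th-main}, let $n=\dim\cK$, and set
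\[
\delta=\sum_{\lambda_j\notin\sigma_L}k_j\gamma_j,\qquad
\delta_0=\sum_{P(\lambda_j)=0}k_j\gamma_j,\qquad
\phi_\pm(x)=(-1)^n\phi_0(x\mp\delta-\delta_0).
\]
Then $\phi_\pm\in\cW$ and $\phi_+(x)=\phi_-(x-2\re\delta)$. Moreover,
\[
u(x,t)-\phi_\pm(x-ct)\to0\quad\text{as}\quad \xi=x-Xt/T\to\pm\infty,
\]
uniformly in $t$. The convergence is exponential if no $\lambda_j$ lies in $\sigma_L$. Otherwise the difference is $O(1/|\xi|)$ and does not decay exponentially.
\end{theorem}

\subsection{Construction of breathers}

Choose any list $(\lambda_j,k_j)$ that is symmetric under complex conjugation and satisfies (A1) and (A3). The traceless matrix $W_0(\lambda_j)$ is nonzero, because the nonzero roots of $P$ are simple. Hence (A2) holds for generic $v_j$. Each $v_j$ matters only modulo $(\lambda-\lambda_j)^{k_j}$ and up to a scalar factor. For fixed $\phi_0$, the list thus yields a family of distinct breathers with $n=\sum k_j$ real parameters. The next theorem describes which lists occur.

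\begin{theorem}\label{th-families}
Let $\phi\in\cW$.
\begin{enumerate}
\item For every $(m,T)$ and every $N\geq1$, there is a $2N$-parameter family of exponentially localized breathers with $\phi_+=\phi$, built from $N$ conjugate pairs of resonances.
\item For a dense set of $\lambda_1$ in $\{\lambda>0:P(\lambda)<0\}\subset\sigma_L$, there is a pair $(m,T)$ for which the list $(\lambda_1,2)$ satisfies {\rm(A1)} and {\rm(A3)}. It gives a two-parameter family of breathers with $\phi_+=\phi$. Their tails $u-\phi_\pm$ are $O(1/|x|)$ and are not integrable in $x$.
\item For all $(m,T)$ outside a countable set, every breather is exponentially localized.
\item If $\phi$ is of dnoidal type, then every non-real $\lambda_j$ in an admissible space lies outside $\sigma_L$ and has $k_j=1$. At most one $\lambda_j$ is real. It has $k_j=2$ if it is inside a band and $k_j=1$ otherwise.
\end{enumerate}
\end{theorem}

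The set in part (2) is nonempty whenever $b\ne0$, since $P(0)=-b^2/16$.

\begin{example}
Let $\lambda>0$ lie outside $\sigma_L$. Then $\mu$ and $e^{\kappa L}$ are real, and $\lambda$ is a resonance exactly when $mL\re\kappa+T\mu=0$. The speed of the breather is
\[
\frac XT=c-\frac{\mu}{\re\kappa}.
\]
These one-fold transformations are the focusing counterparts of the breathers in \cite{PW}.
\end{example}

\begin{example}
For $m=0$ the breather is at rest relative to the wave, and $T$ is arbitrary. The resonances are then the roots in $\HH$ of the equations
\[
16T^2P(\lambda)=-\pi^2l^2,\qquad l=1,2,\dots,
\]
which are cubic in $\lambda^2$. Suppose that $E_3<E_2<E_1$, and let $\lambda_1>0$ minimize $P$ on the band $E_2<\lambda^2<E_1$. For $T=\pi/(4|P(\lambda_1)|^{1/2})$, the point $\lambda_1$ is a double zero of $f$. The derivative $\kappa'=-\wp(\gamma)-\eta/L$ does not vanish there. Indeed, $-\eta/L$ is the mean of $\wp$ over a horizontal line on which $e_3\le\wp\le e_2$. Every wave of dnoidal type therefore carries standing breathers with nonintegrable tails.
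\end{example}

\subsection{Background of the problem}

Solitons on a cnoidal wave of the KdV equation go back to \cite{KM}; recent treatments are \cite{BJT,HMP}. For the defocusing mKdV equation, dark breathers on the snoidal wave appear in \cite{MP}, kink breathers in \cite{AP}, and bright and dark breathers on the general wave in \cite{PW}.

For the focusing equation, Chen and Pelinovsky \cite{CP18,CP19} applied Darboux transformations at the band edges and obtained algebraic solitons and rogue waves. Ling and Sun constructed multi-solitons and multi-breathers, with their asymptotics, on the dnoidal and cnoidal waves \cite{LS22}. They later expressed the eigenfunctions of the general wave through theta functions of genus two \cite{LS25}. Most recently, Shi and Feng \cite{SF} obtained determinant solutions on elliptic backgrounds for both signs of the equation by reduction from the KP hierarchy. These works construct solutions. To our knowledge, no earlier work shows that a list of focusing breathers on an elliptic wave is complete.

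The solutions in Theorem \ref{th-families}(2) are regular relatives of Matveev's positons \cite{Mat}. Degenerate transformations of this kind on a \emph{constant} background are studied in \cite{CAA,Xing}. On an elliptic wave, periodicity in time imposes an additional commensurability condition, and we have not found these breathers in the literature.

Several tools are borrowed. Lemma \ref{lem-eig} follows the Miura--Lam\'e argument of \cite{PW}; in view of \cite{LS25,SF} we do not claim it as new. The Darboux matrix of Section \ref{sec-3} is standard \cite{Sak,TU}. The monodromy matrix in time has been used for boundary-value problems with periodic data \cite{LF}. Dressing at double points of a monodromy matrix is familiar from homoclinic orbits \cite{EFM} and from bubbletons \cite{Kil}. The finiteness argument of Section \ref{sec-4} is close in spirit to that of Hitchin \cite{Hit}, with boundedness in $x$ replacing the second period.

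\subsection{Methods and organization of the paper}

Section \ref{sec-2} computes the eigenfunctions and the monodromy matrix of the elliptic wave. Section \ref{sec-3} collects the facts on Darboux transformations. In Section \ref{sec-4} we show that the traceless part of the monodromy matrix of any breather, divided by $f$, is \emph{rational} in $\lambda$. One transformation (\ref{DT}) removes its poles and turns the breather into an elliptic wave. No scattering theory is involved, and this is why no decay rate is needed.

In Section \ref{sec-5}, translation by $L$ is viewed as a linear map acting on a compact set of dressing spaces. Its limit points give the rule (A3) and Theorems \ref{th-main} and \ref{th-tails}. Theorem \ref{th-families} is proved in Section \ref{sec-6}.

\subsection{Notations for elliptic functions}

We use the following facts from \cite[Chapter XX]{WW}. The invariants $g_2,g_3$ are real, so $\bar\Lambda=\Lambda$ and $\eta\in\R$. We have $\wp''=6\wp^2-g_2/2$ and $\sigma(y+L)=\pm e^{\eta(y+L/2)}\sigma(y)$. The function $F(y)=\zeta(y+a)-\zeta(y)-\zeta(a)$ satisfies
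\begin{equation}\label{addition}
F(y)=\frac12\,\frac{\wp'(y)-\wp'(a)}{\wp(y)-\wp(a)},\qquad
F^2(y)=\wp(y+a)+\wp(y)+\wp(a).
\end{equation}
By Legendre's relation, the odd function $L\kappa$ changes by an element of $2\pi i\Z$ under each lattice translation. In particular, $L\kappa\in i\pi\Z$ at the half-periods, which correspond to the band edges. Primes on $\kappa,\mu,\Theta$ denote derivatives in $\gamma$. A function of $\lambda$ is called real if it commutes with complex conjugation.

\section{Eigenfunctions of the Lax system (\ref{LS})}\label{sec-2}

We first solve the Lax system on the elliptic wave (Section \ref{sec-2-1}) and then study the function $f$ (Section \ref{sec-2-2}).

\subsection{Reduction to the Lam\'e equation}\label{sec-2-1}

The quartic $\phi^4-c\phi^2-2b\phi-d$ has the roots $s_1+s_2+s_3$, where $s_j^2=E_j$ and $4s_1s_2s_3=b$. These four roots are distinct. Hence every elliptic wave is nonconstant and periodic. Since $P$ determines $c,d,b^2$, the set $\cW$ consists of finitely many orbits under real translations. The next lemma gives the waves and their eigenfunctions.

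\begin{lemma}\label{lem-eig}
Every $\phi\in\cW$ has the form
\begin{equation}\label{wave}
\phi(x-ct)=iF(y),\qquad y=x-ct-x_0,\qquad \wp(a)=-\frac c6,\qquad 2i\wp'(a)=b,
\end{equation}
with $x_0\in\C$, and its minimal period is $L$. For any function (\ref{wave}), real or not, and any $\lambda\neq0$, a solution of (\ref{LS}) with $W\varphi=\mu\varphi$ is given by
\begin{equation}\label{eig}
p+iq=\frac{\sigma(y-\gamma)}{\sigma(y)}e^{\zeta(\gamma)y+\mu t},\qquad
p-iq=\frac{\sigma(\gamma+a)}{\lambda\sigma(\gamma)\sigma(a)}\,
\frac{\sigma(y+a-\gamma)}{\sigma(y+a)}e^{\zeta(\gamma)y+\mu t}.
\end{equation}
\end{lemma}

\begin{proof}
The point $a$ exists because $\wp(a)=-c/6$ gives $4\wp'(a)^2=16P(0)=-b^2$. We have $F(-a-y)=F(y)$ and
\[
F=-\frac1y-\wp(a)y-\frac12\wp'(a)y^2+\Bigl(\frac{g_2}{10}-\wp(a)^2\Bigr)y^3+O(y^4).
\]
Liouville's theorem yields $F''=2F^3-6\wp(a)F+2\wp'(a)$, and integration gives
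\[
(F')^2=F^4-6\wp(a)F^2+4\wp'(a)F+g_2-3\wp(a)^2.
\]
The coefficient of $\lambda^2$ in $16P=4\wp'(\gamma)^2$ gives $d=3\wp(a)^2-g_2$. Thus $iF$ solves (\ref{ode}). It takes each value twice, with opposite derivatives, so a suitable $x_0$ matches the initial data of $\phi$. By (\ref{addition}),
\[
w:=-\phi^2-i\phi'=F^2+F'=2\wp(y)+\wp(a).
\]
Hence the period lattice of $\phi$ is exactly $\Lambda$.

In the variables $\psi=p+iq$ and $\chi=p-iq$, the first equation in (\ref{LS}) reads
\begin{equation}\label{psichi}
\psi_x+i\phi\psi=\lambda\chi,\qquad \chi_x-i\phi\chi=\lambda\psi.
\end{equation}
Eliminating $\chi$ gives the Lam\'e equation $\psi_{xx}=(w+\lambda^2)\psi=(2\wp(y)+\wp(\gamma))\psi$. The function $\psi$ in (\ref{eig}) solves it by (\ref{addition}) with $a$ replaced by $-\gamma$. Next,
\[
\frac{\lambda\chi}{\psi}=\zeta(y-\gamma)+\zeta(\gamma)-\zeta(y+a)+\zeta(a).
\]
This elliptic function has poles at $\gamma,-a$, zeros at $0,\gamma-a$, and residue $1$ at $\gamma$. This gives the second formula in (\ref{eig}). Finally, (\ref{ode}) and (\ref{psichi}) show that the $\psi$-component of $W\varphi$ equals
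\[
(2w+c-4\lambda^2)\psi_x-w_x\psi=4(\wp(y)-\wp(\gamma))\psi_x-2\wp'(y)\psi=2\wp'(\gamma)\psi.
\]
Since $W\varphi$ also solves (\ref{psichi}), we get $W\varphi=\mu\varphi$. Therefore $\varphi_t=(\mu-cU)\varphi=V\varphi$.
\end{proof}

The shift $y\mapsto y+L$ multiplies (\ref{eig}) by $e^{\kappa L}$. The class of complex waves (\ref{wave}), with either sign of $b$, is preserved by $\phi\mapsto-\phi$, which amounts to $(y,a)\mapsto(y+a,-a)$. When $F$ is real, it is a wave of the defocusing equation. Thus (\ref{eig}) also covers the setting of \cite[Theorem 1]{PW}.

\subsection{Monodromy in time}\label{sec-2-2}

For a solution satisfying (B1), define the monodromy matrix by
\begin{equation}\label{monodromy}
M(x,t,\lambda)=\Phi(x+X,t+T)\Phi(x,t)^{-1}=\Phi(x,t)\Phi(X,T)\Phi(x,t)^{-1}.
\end{equation}
It is the transfer matrix of (\ref{LS}) along a path of fixed length. If $u,u_x,u_{xx}$ are bounded, Gronwall's inequality gives
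\begin{equation}\label{gronwall}
\sup_{x,t}\|M(x,t,\lambda)\|\le e^{C(1+|\lambda|^3)}.
\end{equation}
The following lemma computes $M$ for the wave and locates the resonances.

\begin{lemma}\label{lem-f}
\begin{enumerate}
\item[(a)] The function $f$ is even, real, and entire of finite order. Every wave in $\cW$ has $M=\cosh\Theta\,I+fW$.
\item[(b)] The derivative
\begin{equation}\label{quadratic}
\Theta'=12T\wp(\gamma)^2-mL\wp(\gamma)-Tg_2-m\eta
\end{equation}
is a real quadratic polynomial in $\lambda^2$. A resonance of order $k$ is a root of this polynomial of multiplicity $k$ if it is a band edge, and $k-1$ otherwise. In particular, $k\le3$.
\item[(c)] Each strip $0<\re\lambda\le\varrho$ contains finitely many resonances.
\item[(d)] For all large $l\in\mathbb N$, there are simple resonances $e^{\pm i\pi/6}(\pi l/4T)^{1/3}+O(l^{-1/3})$ outside $\sigma_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
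The function $\sinh\Theta$ is odd and $\Lambda$-periodic in $\gamma$. It vanishes at the half-periods, which are the simple zeros of $\mu$. Hence $f$ is an entire function of $\wp(\gamma)$. On the solutions (\ref{eig}) with parameters $\pm\gamma$, the matrices $M$ and $W$ act by $e^{\pm\Theta}$ and $\pm\mu$. This gives the formula for $M$, and (\ref{gronwall}) shows that $f$ has finite order.

Formula (\ref{quadratic}) follows from (\ref{dispersion}). At a point of $\HH$ that is not a band edge, $\gamma$ is a local coordinate. At a band edge, $\lambda-\lambda_j$ has order $2$ in $\gamma-\gamma_j$. A zero of $f$ of order $k$ then means that $\Theta-\Theta(\gamma_j)$ has order $2k+1$ in $\gamma-\gamma_j$. This proves (b).

Near $\lambda=\infty$, choose the branch $\gamma=\lambda^{-1}+O(\lambda^{-3})$. Then
\[
\kappa=\lambda+O(\lambda^{-1}),\qquad \Theta=-4T\lambda^3+O(\lambda)
\]
are odd Laurent series with real coefficients. Thus $\re\Theta=0$ on $i\R$. In the strip $|\re\lambda|\le\varrho$, we have $\re(d\Theta/d\lambda)>0$ for large $|\lambda|$. Hence $\re\Theta\neq0$ there unless $\re\lambda=0$, which proves (c). For (d), write $\Theta=-4Tz^3$ with the local coordinate $z=\lambda+O(\lambda^{-1})$, and take $z=e^{\pm i\pi/6}(\pi l/4T)^{1/3}$. At these points $\re\kappa>0$.
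\end{proof}

\section{Darboux transformations}\label{sec-3}

We recall the Darboux matrix in the form needed later (Section \ref{sec-3-1}). We then treat the transformations that map a wave to a wave (Section \ref{sec-3-2}).

\subsection{The Darboux matrix}\label{sec-3-1}

The first lemma recognizes the matrices $V$ and $W$. The function $u$ may be complex here.

\begin{lemma}\label{lem-cubic}
Let $Q=-4\lambda^3S_3+O(\lambda^2)$ be a traceless matrix polynomial with $Q(-\lambda)^\top=-Q(\lambda)$. Suppose that $Q_x-[U,Q]$ does not depend on $\lambda$. Then $Q=V+\tilde cU$ with $\tilde c_x=0$, and
\[
Q^2=(16\lambda^6-8\tilde c\lambda^4+O(\lambda^2))I,\qquad
Q_x-[U,Q]=(\tilde cu-u_{xx}-2u^3)_xJ.
\]
In particular, if $u$ solves (\ref{mkdv}), $Q_x=[U,Q]$, and $Q^2=16P\,I$, then $u$ is a traveling wave with the polynomial $P$, and $Q=W$.
\end{lemma}

\begin{proof}
By the symmetry, $Q=-4\lambda^3S_3+\lambda^2\beta_2J+\lambda(\alpha_3S_3+\alpha_1S_1)+\beta_0J$. We have $[S_3,J]=2S_1$, $[S_3,S_1]=2J$, and $[J,S_1]=2S_3$. The coefficients of $\lambda^3,\lambda^2,\lambda$ in $Q_x-[U,Q]$ vanish when
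\[
\beta_2=-4u,\quad \partial_x\beta_2=2\alpha_1,\quad
\partial_x\alpha_3=2u\alpha_1,\quad \partial_x\alpha_1=2\beta_0-2u\alpha_3.
\]
Hence $\alpha_1=-2u_x$, $\alpha_3=\tilde c-2u^2$, and $\beta_0=\tilde cu-u_{xx}-2u^3$. The formulas follow. In the last statement, $\tilde c=c$ and $u_t=-cu_x$.
\end{proof}

Let $\cO$ be the space of holomorphic maps $\HH\to\C^2$. We call a rational matrix $D(\lambda)$ \emph{normalized} if
\[
D \text{ has no poles in }\re\lambda\ge0,\qquad D(\infty)=I,\qquad D(\lambda)D(-\lambda)^\top=I.
\]
Its \emph{kernel} is the dressing space $\pp{D^{-1}\cO}$. Thus $Dh\in\cO$ if and only if $\pp h$ lies in the kernel.

The kernel determines $D$. Indeed, if $D$ and $\tilde D$ have the same kernel, then $\tilde DD^{-1}$ and its inverse have no poles in $\re\lambda\ge0$. By the symmetry they have no poles at all, so $\tilde DD^{-1}=I$.

Let the columns of $R(\lambda)$ be a basis of a dressing space $\cK$. Then $\pp{\lambda R}=RA$ for a matrix $A$ with spectrum in $\HH$. With $Y=\lim_{\lambda\to\infty}\lambda R$, this gives $R=Y(\lambda-A)^{-1}$. The equation for $\Gamma$ in (\ref{DT}) has the unique solution
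\[
\Gamma=\int_0^\infty e^{-sA^\top}Y^\top Ye^{-sA}\,ds.
\]
If $\cK$ is real, we can choose $Y$ and $A$ real. Then $\Gamma>0$, because the columns of $R$ are independent. The next lemma justifies (\ref{DT}).

\begin{lemma}\label{lem-DT}
If $\Gamma$ is invertible, then
\begin{equation}\label{Dmatrix}
D(\lambda)=I-Y\Gamma^{-1}(\lambda+A^\top)^{-1}Y^\top
\end{equation}
is normalized, has the kernel $\cK$, and satisfies $\det D=\det(\lambda-A)/\det(\lambda+A)$.

Let $u$ be a real or complex solution of (\ref{mkdv}), and let $D(x,t)$ correspond to $\cK(x,t)=\pp{\Phi(x,t)\cK}$. Wherever $\Gamma$ is invertible, $\hat u=\cD_\cK u$ solves (\ref{mkdv}) and $D\Phi$ solves the Lax system of $\hat u$.
\end{lemma}

\begin{proof}
The identity $Y^\top Y=(\lambda+A^\top)\Gamma-\Gamma(\lambda-A)$ gives the determinant and also
\[
DR=Y\Gamma^{-1}(\lambda+A^\top)^{-1}\Gamma,
\]
which is holomorphic in $\HH$. It follows that $D(-\lambda)^\top=I+R\Gamma^{-1}Y^\top$ is the inverse of $D$. The formula for $DR$ shows that $\cK\subset\pp{D^{-1}\cO}$, and the formula for $D^{-1}$ gives the opposite inclusion.

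For the second part, use the basis $\pp{\Phi R}$, whose matrix $A$ is independent of $(x,t)$. Move the origin to a point where $\Gamma$ is invertible. The matrix $B=D(x,t)\Phi(x,t)D(0,0)^{-1}$ maps $\cO$ onto $\cO$ and is regular on $i\R$. It satisfies $B(-\lambda)^\top=B(\lambda)^{-1}$ and $\det B=1$. Hence $B$ and $B^{-1}$ are entire, and the rational matrices
\[
B_xB^{-1}=D_xD^{-1}+DUD^{-1},\qquad Q:=B_tB^{-1}=D_tD^{-1}+DVD^{-1}
\]
are polynomials. Write $D=I+D_1/\lambda+O(\lambda^{-2})$, where $D_1=-Y\Gamma^{-1}Y^\top$ is symmetric. Then $B_xB^{-1}=U+[D_1,S_3]=\lambda S_3+\hat uJ$, with
\begin{equation}\label{uhat}
\hat u=u-2(D_1)_{12}.
\end{equation}
Compatibility gives $Q_x-[\lambda S_3+\hat uJ,Q]=\hat u_tJ$, so Lemma \ref{lem-cubic} applies to $Q$ and $\hat u$. Since $Q^2=V^2+O(\lambda^2)$, we have $\tilde c=0$. Thus $Q$ is the matrix $V$ of $\hat u$, and $\hat u$ solves (\ref{mkdv}).
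\end{proof}

\subsection{Invariant dressing spaces}\label{sec-3-2}

For a wave with the matrix $W$, we call $\cK$ \emph{invariant} if $\pp{W(0,0)\cK}\subset\cK$. The commuting operators $r\mapsto\pp{\lambda r}$ and $r\mapsto\pp{Wr}$ then have $n=\dim\cK$ joint eigenvalues $(\lambda_s,\mu_s)$, counted with multiplicity. They satisfy $\mu_s^2=16P(\lambda_s)$. By (\ref{dispersion}) they define points $\gamma_s\in\C/\Lambda$, which we call the \emph{parameters} of $\cK$. The following lemma extends an observation made at the band edges in \cite{CP19}.

\begin{lemma}\label{lem-shift}
If $\phi\in\cW$ and $\cK$ is real and invariant, then
\[
\cD_\cK\phi=(-1)^n\phi(x-ct-\gamma_1-\dots-\gamma_n).
\]
\end{lemma}

\begin{proof}
We remove one parameter at a time, within the class of complex waves (\ref{wave}). We work away from a locally finite set of lines $x-ct=\mathrm{const}$. The final identity extends to these lines by continuity.

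A joint eigenvector in $\cK(x,t)$ has the form $\varphi/(\lambda-\lambda_1)$, where $\varphi$ is a multiple of (\ref{eig}) with $\gamma=\gamma_1$. For its span, $\Gamma=\psi\chi/(2\lambda_1)\neq0$. Let $D^{(1)}$ be the matrix (\ref{Dmatrix}) of this span. By (\ref{psichi}) and (\ref{eig}), the transformed solution is
\[
\phi+\frac{4\lambda_1pq}{p^2+q^2}
=\phi-i\lambda_1\Bigl(\frac\psi\chi-\frac\chi\psi\Bigr)
=-\phi+i\partial_x\log\frac\psi\chi=-iF(y-\gamma_1).
\]
The kernel of $D^{(1)}$ is invariant, so $D^{(1)}W(D^{(1)})^{-1}$ has no poles in $\HH$. By symmetry it is a polynomial. By Lemma \ref{lem-cubic} it is the matrix $W$ of the new wave. Hence $\pp{D^{(1)}\cK(x,t)}$ is invariant for the new wave, is transported by its Lax system, and has the parameters $\gamma_2,\dots,\gamma_n$.

After $n$ steps we obtain a normalized product $D^{(n)}\cdots D^{(1)}$ with the kernel $\cK(x,t)$. It therefore equals $D$. The coefficients of $1/\lambda$ in the factors add up, and the claim follows from (\ref{uhat}).
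\end{proof}

\section{Reduction of a breather to the elliptic wave}\label{sec-4}

We attach a rational matrix to every breather (Section \ref{sec-4-1}) and then remove its poles (Section \ref{sec-4-2}).

\subsection{A rational Lax matrix}\label{sec-4-1}

Let $u$ be a breather. Since $u_{xxx}$ is bounded, the convergence in (B2) extends to $u_x$ and $u_{xx}$ by interpolation. Hence $M(x+x_\nu,t,\lambda)$ converges to the monodromy matrix of $\phi$, locally uniformly in $\lambda$. The trace of $M$ is independent of $(x,t)$ by (\ref{monodromy}), so it equals $2\cosh\Theta$. We define
\[
G(x,t,\lambda)=\frac{M(x,t,\lambda)-\cosh\Theta\,I}{f(\lambda)}=\frac{M-M^{-1}}{2f}.
\]
This matrix is traceless, real, and meromorphic in $\lambda$. It satisfies
\begin{equation}\label{Gprop}
G(x,t)=\Phi\,G(0,0)\,\Phi^{-1},\qquad G^2=16P\,I,\qquad G(-\lambda)^\top=-G(\lambda).
\end{equation}
The function $f$ has infinitely many zeros. The following lemma shows that only finitely many of them are poles of $G$.

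\begin{lemma}\label{lem-G}
The matrix $G$ is rational in $\lambda$, and $G=-4\lambda^3S_3+O(\lambda^2)$ at infinity. Its poles satisfy $0<|\re\lambda|\le\|u\|_\infty$.
\end{lemma}

\begin{proof}
\emph{The imaginary axis.} For $\lambda\in i\R$, the matrices $U,V$ are skew-Hermitian, so $M$ is unitary. Then $G$ is normal wherever $f\neq0$, and $\|G\|^2=16|P|$ by (\ref{Gprop}). Hence $G$ has no poles on $i\R$.

\emph{Outside a strip.} Let $\theta=\|u\|_\infty/|\re\lambda|<1$ and $f(\lambda)\ne0$, and fix $t$. By (\ref{gronwall}), $G$ is a bounded solution of $G_x=[U,G]$ on $\R$. Its entries satisfy
\[
\partial_xG_{12}=2\lambda G_{12}-2uG_{11},\qquad
\partial_xG_{21}=-2\lambda G_{21}-2uG_{11}.
\]
Integrating each equation from the appropriate infinity, we find
\[
\|G_{12}\|_\infty\le\theta\|G_{11}\|_\infty,\qquad
\|G_{21}\|_\infty\le\theta\|G_{11}\|_\infty.
\]
The identity $G_{11}^2+G_{12}G_{21}=16P$ now gives
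\begin{equation}\label{bound}
(1-\theta^2)\|G_{11}\|_\infty^2\le16|P(\lambda)|.
\end{equation}
These bounds do not involve $f$. Hence the singularities of $G$ in $|\re\lambda|>\|u\|_\infty$ are removable. Moreover, $G=O(\lambda^3)$ in $|\re\lambda|\ge2\|u\|_\infty$.

\emph{Inside the strip.} By Lemma \ref{lem-f}(c), the poles of $G$ lie in a finite set independent of $(x,t)$. Choose a scalar polynomial $s(\lambda)$ such that $sG$ is entire. Each entry of $sG$ is an entire quotient of entire functions of finite order, so it has finite order. The Phragm\'en--Lindel\"of theorem extends the polynomial bound for $sG$ to the strip $|\re\lambda|\le2\|u\|_\infty$. Thus $sG$ is a polynomial, and $G=G_3\lambda^3+O(\lambda^2)$.

As $\lambda\to+\infty$, we have $\theta\to0$, so $G_3$ is diagonal. Hence $G_3=\pm4S_3$. Cauchy's formula on a fixed large circle shows that $G_3$ is continuous in $(x,t)$, and so it is constant. On the same circle, chosen to avoid the zeros of $f$, we have $G(x+x_\nu,t)\to W(x,t)$. Therefore $G_3=-4S_3$.
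\end{proof}

\subsection{Removal of the poles}\label{sec-4-2}

We begin with two observations.

First, let $\phi_0\in\cW$, and let $\cK$ be any real dressing space with $\pp{f\cK}=0$. By Lemma \ref{lem-f}(a), the matrix $\Phi(X,T)$ of $\phi_0$ acts on $\cK$ as the scalar function $\cosh\Theta$, which equals $\pm1$ at the poles. Hence $\cK(x+X,t+T)=\cK(x,t)$. It follows that $\cD_\cK\phi_0$ satisfies (B1). By Lemma \ref{lem-DT}, its monodromy matrix is
\begin{equation}\label{GDW}
M=\cosh\Theta\,I+fG,\qquad G=DW_0D^{-1}.
\end{equation}

The second observation is local. Put $\epsilon=\lambda-\lambda_j$, and call a matrix a \emph{unit} if it is holomorphic and invertible near $\lambda_j$. Let $v(\lambda_j)\neq0$, and let $C_2$ be a unit with the second column $v$. The kernel of a normalized matrix $D$ is spanned at $\lambda_j$ by $\pp{\epsilon^{-s}v}$, $1\le s\le k$, if and only if
\begin{equation}\label{local}
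D=C_1\diag(1,\epsilon^k)\,C_2^{-1}
\end{equation}
with a unit $C_1$. In this case the adjugate $\adj D$ equals $C_2\diag(\epsilon^k,1)C_1^{-1}$ up to a nonvanishing scalar factor. Its kernel is therefore of the same kind, with the same $k$, and is generated by the first column of $C_1$. Writing $(w_{rs})=C_2^{-1}W_0C_2$, we get
\begin{equation}\label{localG}
DW_0D^{-1}=C_1\begin{pmatrix}w_{11}&\epsilon^{-k}w_{12}\\ \epsilon^kw_{21}&-w_{11}\end{pmatrix}C_1^{-1}.
\end{equation}
This pole has order exactly $k$ if and only if $w_{12}(\lambda_j)\ne0$, that is, if and only if $v(\lambda_j)$ is not an eigenvector of $W_0(\lambda_j)$. When this holds, $\pp{DW_0D^{-1}\cO}$ coincides at $\lambda_j$ with the kernel of $\adj D$.

\begin{lemma}\label{lem-reduction}
Every breather has a unique representation $u=\cD_\cK\phi_0$, where $\phi_0\in\cW$ and $\cK$ is a real space of the form in Definition \ref{def-adm} satisfying {\rm(A1)} and {\rm(A2)}.
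\end{lemma}

\begin{proof}
By Lemma \ref{lem-G}, $\tilde\cK(x,t)=\pp{G(x,t)\cO}$ is a real dressing space. By (\ref{Gprop}), it is transported by the Lax system of $u$. Let $\tilde D$ be its Darboux matrix, let $u_0=\cD_{\tilde\cK(0,0)}u$, and put $Q=\tilde DG\tilde D^{-1}$.

The space $\tilde D^{-1}\cO=\cO+G\cO$ is mapped into itself by $G$, because $G^2=16P\,I$. Hence $Q$ has no poles in $\HH$. It has none on $i\R$, and $Q(-\lambda)^\top=-Q(\lambda)$. So $Q$ is a polynomial with the leading term $-4\lambda^3S_3$. It satisfies $Q^2=16P\,I$ and, by Lemma \ref{lem-DT}, $Q_x=[\lambda S_3+u_0J,Q]$. Lemma \ref{lem-cubic} shows that $u_0=\phi_0\in\cW$ and $Q=W_0$.

The matrix $D=\adj\tilde D=(\det\tilde D)\tilde D^{-1}$ is real and normalized. The scalar $\det\tilde D$ is independent of $(x,t)$. If $\Phi_0$ is the fundamental matrix of $\phi_0$, we therefore have
\[
D(x,t)\Phi_0(x,t)=\Phi(x,t)D(0,0).
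\]
So the kernel of $D(x,t)$ is $\pp{\Phi_0(x,t)\cK}$, where $\cK$ is the kernel of $D(0,0)$. Taking the adjugate changes the sign of the $(1,2)$ entry. Thus (\ref{uhat}) gives $u=\cD_\cK\phi_0$, and $G=DW_0D^{-1}$.

Let $G$ have a pole of order $k$ at $\lambda_j\in\HH$. The matrix $\epsilon^kG$ is nonzero at $\lambda_j$, and its determinant is $O(\epsilon^{2k})$. Up to units on both sides, it equals $\diag(1,\epsilon^{2k}g)$ with $g$ holomorphic. Hence $\tilde\cK$ is generated at $\lambda_j$ by one vector with a pole of order $k$. Therefore $\tilde D$, and with it $D$, has the form (\ref{local}). Condition (A2) follows from (\ref{localG}). Condition (A1) holds because $fG$ is entire.

Finally, take any representation satisfying (A1) and (A2). By (\ref{GDW}) and (\ref{localG}), the kernel of $\adj D$ is $\pp{G\cO}$, which depends only on $u$. This determines $D$, and hence $\cK$ and $\phi_0$.
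\end{proof}

\section{Breathers at spatial infinity}\label{sec-5}

It remains to decide which of the solutions in Lemma \ref{lem-reduction} approach a wave. We find the limits of the dressing space (Section \ref{sec-5-1}) and then prove the first two theorems (Section \ref{sec-5-2}).

\subsection{Limits of the dressing space}\label{sec-5-1}

Let $u=\cD_\cK\phi_0$, where $\cK$ satisfies (A1) and (A2). Put $M_L=\Phi_0(L,0,\lambda)$. Then
\begin{equation}\label{translate}
u(x+lL,t)=(\cD_{\cK_l}\phi_0)(x,t),\qquad \cK_l=\pp{M_L^l\cK},\qquad l\in\Z.
\end{equation}
Consider the set of all real dressing spaces that have dimension $k_j$ at each $\lambda_j$ and no other poles. It contains every $\cK_l$. It is closed in a product of Grassmannians, and so it is compact. All its elements are annihilated by $f$. In local bases, formula (\ref{DT}) is smooth and $\Gamma$ is invertible. Hence the transformed solution and its derivatives depend on the space in a Lipschitz way, uniformly for $(x,t)$ in compact sets. Together with (\ref{translate}) and (B1), this shows that all derivatives of $u$ are bounded.

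The map $\cK\mapsto\cK_l$ acts separately at each pole. The following lemma describes the part $\cK_{l,j}$ of $\cK_l$ at $\lambda_j$.

\begin{lemma}\label{lem-limit}
Write $k=k_j$, and let $l\to\pm\infty$.
\begin{enumerate}
\item[(a)] If $\lambda_j\notin\sigma_L$, then $\cK_{l,j}$ converges exponentially to an invariant space with the parameter $\pm\gamma_j$, repeated $k$ times.
\item[(b)] If $\lambda_j$ is a band edge, then $\cK_{l,j}$ converges at the rate $O(1/|l|)$ to an invariant space with the parameter $\gamma_j$, repeated $k$ times.
\item[(c)] If $\lambda_j\in\sigma_L$ is not a band edge and {\rm(A3)} holds at $\lambda_j$, then $\cK_{l,j}$ converges at the rate $O(1/|l|)$ to an invariant space with the parameters $\gamma_j$ and $-\gamma_j$.
\item[(d)] If {\rm(A3)} fails at $\lambda_j$, then no space in the closure of $\{\cK_{l,j}:l\in\Z\}$ is invariant.
\end{enumerate}
\end{lemma}

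\begin{proof}
Throughout, $W_0$ is evaluated at $(x,t)=(0,0)$. We start with (b). The function $h=L(\kappa(\gamma)-\kappa(\gamma_j))/\mu(\gamma)$ is even about the half-period $\gamma_j$, so it is holomorphic in $\lambda$ near $\lambda_j$. By Lemma \ref{lem-eig} and (\ref{def-f}),
\[
M_L=\pm e^{hW_0},\qquad \Theta-\Theta(\gamma_j)=\mu\,(mh+T).
\]
Hence $0=f(\lambda_j)=\pm(mh(\lambda_j)+T)$. Since $T>0$, we have $h(\lambda_j)\ne0$.

The operator $\mathcal N:r\mapsto\pp{hW_0r}$ is nilpotent on principal parts of order at most $k$, because $(hW_0)^2=O(\epsilon)$. The Pl\"ucker coordinates of $e^{\tau\mathcal N}\cK_{0,j}$ are thus polynomials in $\tau$. This space converges at the rate $O(1/|\tau|)$ to one limit as $\tau\to\pm\infty$. The limit is fixed by every $e^{\tau\mathcal N}$, so it is preserved by $\mathcal N$. It is a dressing space and $h(\lambda_j)\neq0$, so it is preserved by $W_0$. This proves (b).

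Now let $P(\lambda_j)\ne0$. Near $\lambda_j$, choose holomorphic eigenvectors $z_\pm$ with $W_0z_\pm=\pm\mu z_\pm$ and $M_Lz_\pm=e^{\pm L\kappa}z_\pm$. By (A2) we may take $v_j=z_++\rho z_-$ with $\rho(\lambda_j)\neq0$. Then $\cK_{l,j}$ is generated by
\[
\pp{\epsilon^{-k}(z_++\rho e^{-2lL\kappa}z_-)}.
\]
If $\re\kappa(\gamma_j)>0$, each Taylor coefficient of $\rho e^{-2lL\kappa}$ decays exponentially as $l\to+\infty$. The same is true of its reciprocal as $l\to-\infty$. The limits are generated by $\pp{\epsilon^{-k}z_\pm}$, which proves (a).

Finally, let $\re\kappa(\gamma_j)=0$. We have $k\le3$ by Lemma \ref{lem-f}(b). Write
\[
\kappa=\kappa_0+\kappa_1\epsilon+\kappa_2\epsilon^2+\dots,\qquad
\rho e^{-2lL\kappa}=\rho_0+\rho_1\epsilon+\rho_2\epsilon^2+\dots.
\]
Then $|\rho_0|=|\rho(\lambda_j)|$ for all $l$, and
\[
\rho_1=\rho_0\ell_1,\qquad \rho_2=\rho_0\bigl(\ell_2+\tfrac12\ell_1^2\bigr),\qquad
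\ell_s=\mathrm{const}-2lL\kappa_s.
\]
Since $\kappa'=-\wp(\gamma)-\eta/L$ has at most a simple zero at $\gamma_j$, the coefficients $\kappa_1$ and $\kappa_2$ do not both vanish. With $z_s^\pm=\pp{\epsilon^{-s}z_\pm}$, a basis of $\cK_{l,j}$ is given by the first $k$ of the vectors
\begin{align*}
r_1&=z_1^++\rho_0z_1^-,\\
r_2&=z_2^++\rho_0z_2^-+\rho_1z_1^-,\\
r_3&=z_3^++\rho_0z_3^-+\rho_1z_2^-+\rho_2z_1^-.
\end{align*}
A space of this form with $\rho_0\ne0$ is not invariant. Indeed, its elements with a simple pole are the multiples of $r_1$, and $r_1$ is not an eigenvector. There are three cases.

\emph{Case $k=1$, or $k=2$ and $\kappa_1=0$.} The coefficients in the basis stay bounded and $|\rho_0|$ is constant. Every limit point has the same form, so it is not invariant.

\emph{Case $k=2$ and $\kappa_1\ne0$.} Here $r_2/\rho_1=z_1^-+O(1/|l|)$. Hence $\cK_{l,j}$ tends to the span of $z_1^+,z_1^-$ at this rate. This proves (c).

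\emph{Case $k=3$.} If $\kappa_1\ne0$, then $|\rho_2|$ grows like $l^2$ and $\rho_1^2/\rho_2=2\rho_0+o(1)$. If $\kappa_1=0$, then $|\rho_2|$ grows like $|l|$ and $\rho_1$ is bounded. In both cases $r_3/\rho_2\to z_1^-$ and $\rho_1/\rho_2\to0$, while
\[
r_2-\frac{\rho_1}{\rho_2}r_3=z_2^++\Bigl(\rho_0-\frac{\rho_1^2}{\rho_2}\Bigr)z_2^-+o(1).
\]
Every limit point is therefore spanned by $z_1^+$, $z_1^-$, and $z_2^++\rho_*z_2^-$, with $|\rho_*|=|\rho(\lambda_j)|\neq0$. Modulo simple poles, $W_0$ maps the last vector to $\mu(\gamma_j)(z_2^+-\rho_*z_2^-)$. So the limit is not invariant. The first and third cases prove (d).
\end{proof}

\subsection{Proofs of Theorems \ref{th-main} and \ref{th-tails}}\label{sec-5-2}

Let $\cK$ be admissible. We have seen that $u=\cD_\cK\phi_0$ satisfies (B1) and has bounded derivatives. By Lemma \ref{lem-limit}(a)--(c), $\cK_l$ converges as $l\to\pm\infty$ to real invariant spaces whose parameters add up to $\pm\delta+\delta_0$. By Lemma \ref{lem-shift}, the corresponding solutions are $\phi_\pm$. They are real, so they belong to $\cW$. Formula (\ref{translate}) gives the convergence and the upper bounds of Theorem \ref{th-tails} for $t\in[0,T]$, and (B1) extends them to all $t$. In particular, (B2) holds and $u$ is a breather.

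Complex conjugation permutes modulo $\Lambda$ the points $\gamma_j$ with $\re\kappa(\gamma_j)>0$. Hence $\bar\delta\equiv\delta$ and $2\delta\equiv2\re\delta$ modulo $\Lambda$. This gives the phase shift.

Conversely, let $u$ be a breather, represented as in Lemma \ref{lem-reduction}. Write $x_\nu=l_\nu L+x'_\nu$ with $x'_\nu\in[0,L]$. Along a subsequence, $x'_\nu$ converges and $\cK_{l_\nu}\to\cK_*$. By (\ref{translate}) and (B2), $\cD_{\cK_*}\phi_0$ is a wave in $\cW$. Compare (\ref{GDW}) with Lemma \ref{lem-f}(a) for this wave. We find that $D_*W_0D_*^{-1}$ is a polynomial, where $D_*$ is the Darboux matrix of $\cK_*$. So $W_0$ preserves $D_*^{-1}\cO$, and $\cK_*$ is invariant. Lemma \ref{lem-limit}(d) now gives (A3). This proves Theorem \ref{th-main}.

It remains to exclude fast convergence when some $\lambda_j\in\sigma_L$. Fix $t$ and consider $x\to+\infty$; the other end is treated in the same way. Let $G_*(x)\ne0$ be the leading Laurent coefficient of $G$ at $\lambda_j$. By (\ref{GDW}) and (\ref{translate}), $G(x+lL,t)$ tends to a polynomial as $l\to+\infty$. Hence $G_*(x)\to0$.

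By (\ref{Gprop}), $G_*$ is nilpotent, so at one point it equals $\varphi\varphi^\top J$ for a nonzero vector $\varphi$. Since $J\Phi^{-1}=\Phi^\top J$, we have $G_*(x)=\varphi(x)\varphi(x)^\top J$, where $\varphi$ solves (\ref{LS}) for $u$ at $\lambda_j$. Thus $\varphi(x)\to0$.

Write $\varphi=\Phi_+g$, where $\Phi_+$ is the fundamental matrix of $\phi_+$ at $\lambda_j$. Then
\[
g_x=(u-\phi_+)\,\Phi_+^{-1}J\Phi_+\,g.
\]
The Floquet multipliers at $\lambda_j$ have modulus one. Hence $\Phi_+$ and $\Phi_+^{-1}$ are $O(x)$, and they are bounded if $\lambda_j$ is not a band edge. Suppose that $u-\phi_+$ decays exponentially, or that it is integrable and $\lambda_j$ is not a band edge. Then $g\to g_\infty\neq0$ and $\varphi-\Phi_+g_\infty\to0$. But a nonzero solution of a periodic system with unimodular multipliers cannot tend to zero. This contradiction completes the proof of Theorem \ref{th-tails}. It also shows that the tails are \emph{not integrable} if some $\lambda_j\in\sigma_L$ is not a band edge. \qed

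\section{Families of breathers}\label{sec-6}

We now prove Theorem \ref{th-families}. For a fixed list $(\lambda_j,k_j)$, the map $\phi_0\mapsto\phi_+$ of Theorem \ref{th-tails} is an injection of $\cW$ into itself. It commutes with real translations, and $\cW$ has finitely many orbits. So the map is onto, and $\phi_+=\phi$ can always be arranged. Part (1) then follows from Lemma \ref{lem-f}(d).

\subsection{Resonances in the Lax spectrum}

Consider the meromorphic function
\[
\Xi(\gamma)=L\Bigl(\kappa-\frac{\mu\kappa'}{\mu'}\Bigr).
\]
It is not constant, because
\[
\Xi'=-L\mu\Bigl(\frac{\kappa'}{\mu'}\Bigr)',\qquad
\frac{\kappa'}{\mu'}=-\frac{\wp+\eta/L}{12\wp^2-g_2}.
\]
Where $\mu'\neq0$, the conditions $\Theta'=0$ and $\Theta\in i\pi\Z$ are equivalent to
\begin{equation}\label{commens}
T=-\frac{mL\kappa'}{\mu'},\qquad m\,\Xi\in i\pi\Z.
\end{equation}

Let $\lambda>0$ and $P(\lambda)<0$. Then $\mu$ is imaginary, and the real matrix $W$ has complex conjugate eigenvectors. The eigenvalues $e^{\pm\kappa L}$ of the real matrix $M_L$ on them are also conjugate. Hence $\kappa$ is imaginary and $\lambda\in\sigma_L$.

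Remove the finitely many points where $\kappa'\mu'=0$. On each remaining interval, $\kappa'/\mu'$ is real and $\Xi/(i\pi)$ is a nonconstant real-analytic function of $\lambda$. It takes rational values on a dense set. At such a point $\lambda_1$, choose $m\ne0$ with $m\Xi\in i\pi\Z$, and fix its sign so that $T>0$ in (\ref{commens}). Then $\lambda_1$ is a zero of $f$ of order at least two, and (A3) holds. Part (2) follows from Theorems \ref{th-main} and \ref{th-tails} and the last sentence of Section \ref{sec-5-2}.

For part (3), suppose that some breather is not exponentially localized. Then some $\lambda_j$ lies in $\sigma_L$. By (A1), (A3), and Lemma \ref{lem-f}(b), we have $\Theta'(\gamma_j)=0$ and $\Theta(\gamma_j)\in i\pi\Z$. If $\mu'(\gamma_j)\neq0$, then $m\ne0$, and (\ref{commens}) leaves countably many values of $\gamma_j$ and $T$. If $\mu'(\gamma_j)=0$, then $\gamma_j$ lies in a finite set modulo $\Lambda$, and $\mu(\gamma_j)\ne0$. The condition $\Theta(\gamma_j)\in i\pi\Z$ again leaves countably many $T$.

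\subsection{Waves of dnoidal type}

Let $E_3<E_2<E_1$ and put $E=\lambda^2$. In this case $\kappa$ is the Floquet exponent of the Lam\'e equation with a real regular potential. Its classical spectrum shows that $\sigma_L$ is given by $E\in(-\infty,E_3]\cup[E_2,E_1]$. So the non-real points of $\HH$ lie outside $\sigma_L$.

On the gaps $(E_3,E_2)$ and $(E_1,\infty)$, choose $\mu>0$ and set $r(E)=\re\Theta$. The function $r$ vanishes at $E_1,E_2,E_3$, and
\[
\frac{dr}{dE}=\frac{2\Theta'}{\mu}.
\]
By Rolle's theorem, the quadratic (\ref{quadratic}) has a root in $(E_3,E_2)$. Hence both of its roots are real. By Lemma \ref{lem-f}(b), all non-real resonances are simple.

We count the further roots that real resonances would require. Resonances of total order $k$ inside a gap give zeros of $r$ of total order at least $k$. By Rolle's theorem, they produce $k$ additional roots of (\ref{quadratic}) in that gap. A resonance of order $k$ at a band edge is a root of multiplicity $k$. A multiple resonance inside a band is also a root. Only one additional root is available. Together with (A3), this proves part (4). \qed

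\begin{thebibliography}{99}

\bibitem{AP} L. K. Arruda and D. E. Pelinovsky, \emph{Kink breathers on a traveling wave background in the defocusing modified Korteweg--de Vries equation}, arXiv:2503.15076.

\bibitem{BJT} M. Bertola, R. Jenkins, and A. Tovbis, \emph{Partial degeneration of finite gap solutions to the Korteweg--de Vries equation: soliton gas and scattering on elliptic background}, Nonlinearity \textbf{36} (2023).

\bibitem{CP18} J. Chen and D. E. Pelinovsky, \emph{Rogue periodic waves of the modified KdV equation}, Nonlinearity \textbf{31} (2018), 1955--1980.

\bibitem{CP19} J. Chen and D. E. Pelinovsky, \emph{Periodic travelling waves of the modified KdV equation and rogue waves on the periodic background}, arXiv:1807.11361.

\bibitem{CAA} A. Chowdury, A. Ankiewicz, and N. Akhmediev, \emph{Periodic and rational solutions of modified Korteweg--de Vries equation}, Eur. Phys. J. D \textbf{70} (2016), 104.

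\bibitem{EFM} N. Ercolani, M. G. Forest, and D. W. McLaughlin, \emph{Geometry of the modulational instability III. Homoclinic orbits for the periodic sine-Gordon equation}, Physica D \textbf{43} (1990), 349--384.

\bibitem{Hit} N. J. Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem{HMP} M. A. Hoefer, A. Mucalica, and D. E. Pelinovsky, \emph{KdV breathers on a cnoidal wave background}, J. Phys. A \textbf{56} (2023), 185701.

\bibitem{Kil} M. Kilian, \emph{Bubbletons are not embedded}, arXiv:1010.6180.

\bibitem{KM} E. A. Kuznetsov and A. V. Mikhailov, \emph{Stability of stationary waves in nonlinear weakly dispersive media}, Sov. Phys. JETP \textbf{40} (1975), 855--859.

\bibitem{LF} J. Lenells and A. S. Fokas, \emph{The nonlinear Schr\"odinger equation with $t$-periodic data: I. Exact results}, arXiv:1412.0304.

\bibitem{LS22} L. Ling and X. Sun, \emph{The multi elliptic-localized solutions and their asymptotic behaviors for the mKdV equation}, arXiv:2204.07395.

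\bibitem{LS25} L. Ling and X. Sun, \emph{Focusing mKdV equation: two-phase solutions and their stability analysis}, arXiv:2510.12073.

\bibitem{Mat} V. B. Matveev, \emph{Generalized Wronskian formula for solutions of the KdV equations: first applications}, Phys. Lett. A \textbf{166} (1992), 205--208.

\bibitem{MP} A. Mucalica and D. E. Pelinovsky, \emph{Dark breathers on a snoidal wave background in the defocusing mKdV equation}, arXiv:2312.08969.

\bibitem{PW} D. E. Pelinovsky and R. Weikard, \emph{Bright and dark breathers on an elliptic wave in the defocusing mKdV equation}, arXiv:2512.02959.

\bibitem{Sak} A. L. Sakhnovich, \emph{Dressing procedure for solutions of nonlinear equations and the method of operator identities}, Inverse Problems \textbf{10} (1994), 699--710.

\bibitem{SF} C. Shi and B.-F. Feng, \emph{Elliptic analogues of KP and BKP hierarchies and their tau functions}, arXiv:2611.26354.

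\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Xing} Q. Xing, L. Wang, D. Mihalache, K. Porsezian, and J. He, \emph{Construction of rational solutions of the real modified Korteweg--de Vries equation from its periodic solutions}, arXiv:1704.05599.

\end{thebibliography}

\end{document}
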